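\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Inv}{Invariant}
\newcommand{\F}{\mathbb F}
\newcommand{\MWB}{\operatorname{MWB}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\E}{\mathbb E}

\title{Fully-Dynamic Minimum-Weight Bases: Polylogarithmic Worst-Case Time Beyond Graphs and a Tight Square-Root Barrier for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum spanning forest is a minimum-weight basis of an incidence matrix. We give a Las Vegas data structure that maintains a minimum-weight basis of any matrix, over any field, whose columns have at most two nonzero entries outside a fixed set of $k$ rows. With $m$ columns, each insertion or deletion of a column takes time polynomial in $k$ and $\log m$ in the worst case, with high probability. Such a bound was known for graphs only. As a consequence, systems of linear equations with two variables per equation can be solved fully dynamically in polylogarithmic worst-case time. The structure uses no expanders. It certifies redundant columns by a randomized elimination in which every column is expected to be used only a few times.

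We also prove that the square-root barrier, which was eventually broken for graphs, is real for matroids. Maintaining a minimum-weight basis of a matroid of rank $r$ under deletions requires $\Omega(\sqrt r)$ operations of a dynamic rank oracle per deletion, even with randomization, amortization and exponential preprocessing in $\sqrt r$. This matches the known upper bound up to logarithmic factors.
\end{abstract}

\section{Introduction}\label{sec:Intro}
In the fully-dynamic minimum spanning forest (MSF) problem, edges are inserted into and deleted from a weighted $n$-vertex graph, and after every update we must report how the MSF has changed. The same question can be asked for the columns of a matrix, or for the elements of a matroid, with a minimum-weight basis in place of the MSF. In all three settings an update removes at most one element from the basis and adds at most one.

For graphs, Frederickson~\cite{Fre} and Eppstein et al.~\cite{EGIN} obtained $O(\sqrt n)$ worst-case update time. Polylogarithmic amortized bounds followed~\cite{HLT,HRW}, but the worst-case bound stood until Wulff-Nilsen~\cite{WN} lowered it to $O(n^{1/2-c})$; Nanongkai and Saranurak~\cite{NS} did the same independently for spanning forests. The bound then dropped to $n^{o(1)}$, first with randomization~\cite{NSW} and later without~\cite{CGLNPS}. For connectivity, polylogarithmic worst-case time is due to Kapron, King and Mountjoy~\cite{KKM} and, in Las Vegas form, to Meierhans and Probst Gutenberg~\cite{MPG}. Recently Meierhans, Probst Gutenberg and Yeh~\cite{MPGY} achieved it for MSF with high probability, answering the first question left open in~\cite{WN}.

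The square-root bound has little to do with graphs. Blikstad, Mukhopadhyay, Nanongkai and Tu~\cite{BMNT} adapted~\cite{Fre,EGIN} to maintain a minimum-weight basis of any matroid of rank $r$ under deletions, with $\tilde O(\sqrt r)$ operations of a dynamic rank oracle per deletion. The faster worst-case MSF structures just listed all rest on expander decompositions and make sense only for graphs. This raises two questions. Is the square-root barrier an artifact for matroids, as it was for graphs? If not, how much structure is needed to get below it?

\subsection{Our results}
Call a matrix over a field $\F$ \emph{$k$-bordered} if it has $k$ designated rows and every column has at most two nonzero entries outside these rows. The nonzero entries are arbitrary. Incidence matrices of graphs are $0$-bordered.

\begin{theorem}\label{Thm:Main}
There is a Las Vegas data structure that maintains the minimum-weight basis of the columns of a $k$-bordered matrix with at most $m$ columns under column insertions and deletions. For any constant $d$, each update takes $((k+1)\log m)^{O(1)}$ worst-case time with probability at least $1-m^{-d}$, where a field operation counts as one step. In the same time it decides whether a given vector with at most two nonzeros outside the designated rows is spanned by the columns.
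\end{theorem}

We have made no attempt to optimize the exponent. As in~\cite{WN}, ties between weights are broken in a fixed way, so the output is a function of the current matrix. The bound therefore also holds when updates are chosen after seeing earlier outputs.

The theorem covers the frame matroids of gain graphs over $\F^*$ and the lift matroids of gain graphs over $\F^k$~\cite{Zas}. Matroids of this kind are central in the structure theory of minor-closed classes~\cite{GGW}. The earlier dynamic algorithms for rank and basis that we know of are designed for general matrices and take polynomial time per update~\cite{FF,BKZ}. The sparsifier of~\cite{MPGY} does not apply. It discards an edge whose endpoints are connected by lighter edges, and in a matrix such a path need not span the column.

\paragraph{Dynamic linear systems:}
Consider equations $\alpha x_u+\beta x_v=\gamma$ that are inserted and deleted. Write each as a column, with $\gamma$ in a designated row. The system is inconsistent exactly when the unit vector of that row is spanned, and a consistent system implies an equation exactly when its column is spanned. So Theorem~\ref{Thm:Main} maintains consistency and rank, and answers implication queries, in polylogarithmic worst-case time. Polylogarithmically many global variables may occur in every equation at no further cost than a larger polylogarithm.

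\paragraph{General matroids:}
In the dynamic rank oracle model~\cite{BMNT}, the algorithm keeps a growing collection of sets, initially only the empty set. In one operation it either creates a new set by adding an element to, or removing an element from, any existing set, or it asks for the rank of an existing set. Maintaining the rank of a changing set is trivial in this model. Our second theorem shows that maintaining a minimum-weight basis is not.

\begin{theorem}\label{Thm:Lower}
There is a constant $c>0$ such that the following holds for infinitely many $r$. Consider a randomized algorithm for minimum-weight basis under deletions that uses at most $2^{c\sqrt r}$ oracle operations for preprocessing and at most $c\sqrt r$ per deletion, amortized. Then there is a transversal matroid with rank $r$ and $O(r)$ elements, and a fixed sequence of at most $r$ deletions, on which the algorithm is correct with probability at most $2^{-c\sqrt r}$.
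\end{theorem}

Thus the $\tilde O(\sqrt r)$ bound of~\cite{BMNT} is optimal up to logarithmic factors, and the method of Frederickson and Eppstein et al.\ is the best possible use of rank information alone. For explicit matrices, a routine reduction shows that Theorem~\ref{Thm:Main} cannot be extended from two nonzeros to three.

\begin{theorem}\label{Thm:Three}
Fix a finite field and $\epsilon>0$. Unless the OMv conjecture~\cite{HKNS} is false, no data structure with polynomial preprocessing time maintains the rank of a matrix with $m$ columns and at most three nonzeros per column in $O(m^{1/2-\epsilon})$ amortized time per update.
\end{theorem}

\paragraph{What is not settled:}
The foremost open problem in this area is a \emph{deterministic} MSF structure with polylogarithmic worst-case update time. We do not solve it. For graphs, Theorem~\ref{Thm:Main} gives a different proof of the bound in~\cite{MPGY} and no improvement; what is new is its scope.

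\subsection{High-level description and overview of paper}
Section~\ref{sec:Prelim} fixes notation.

\paragraph{The dynamic structure (Section~\ref{sec:Structure})}
Every column outside the basis has a \emph{witness}, a set of columns whose lighter members span it. Insertions never invalidate a witness. A deletion invalidates the witnesses that contain the deleted column, and only their owners can enter the basis. We test these owners one by one and give new witnesses to those that stay outside. Witnesses are built in groups, which are merged like the digits of a binary counter. The merging follows the reduction of Holm et al.~\cite{HLT}, which goes back to Henzinger and King. The idea of reacting to a deletion by releasing the edges embedded through it is from~\cite{MPG}.

\paragraph{Maintaining an independent set (Section~\ref{sec:Independent})}
An independent set of columns is a forest, plus at most one extra column per tree, plus at most $k$ further columns. We keep the forest in a top tree. Its paths can be compressed to single columns, just as tree paths are compressed to super edges in~\cite{HLT,WN}. This reduces any question about $s$ columns outside the basis to a matrix of size $O(s+k)$.

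\paragraph{Constructing witnesses (Section~\ref{sec:Witness})}
We need witnesses that can be found in near-linear time and in which every column has small expected load. We first contract subtrees to make the graph dense. Then we sample a few vertices, and slide each end of each column to a sampled vertex along the \emph{next lighter} column that leads to one. A fixed column is used by at most two others in expectation, however small the sampling rate is. The density therefore grows doubly exponentially while loads grow by a constant factor per step. After $O(\log\log m)$ steps most columns have landed in small sets with common endpoints, where Gaussian elimination finishes the job.

The sampling is related to that of Karger, Klein and Tarjan~\cite{KKT} and to the spanners of Baswana and Sen~\cite{BS} and Pettie~\cite{Pet}. There a vertex uses its \emph{lightest} edge to a sampled cluster, which would overload that edge here. For graphs, cycle bases of polylogarithmic congestion were constructed by Freedman and Hastings~\cite{FH}.

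\paragraph{Lower bounds (Sections~\ref{sec:Lower} and~\ref{sec:Three})}
For Theorem~\ref{Thm:Lower} we hide small cocircuits in an otherwise uniform matroid. Hiding random sets from an oracle is a technique that goes back to Karp, Upfal and Wigderson~\cite{KUW}. Half of a cocircuit is deleted, and the algorithm must then find the other half. Each set it has prepared becomes useful only after $\Omega(\sqrt r)$ modifications, and a counting argument shows that few such sets do not suffice.

Section~\ref{sec:Concl} lists open problems.

\section{Preliminaries}\label{sec:Prelim}
In a $k$-bordered matrix we call the undesignated rows \emph{vertices}. Column $e$ has vector $a_e$, and $\bar a_e$ is its restriction to the vertices. The \emph{endpoints} of a vector are the vertices at which it is nonzero. A column with two endpoints is a \emph{link}, and we view links as edges of a multigraph. The \emph{degree} of a vertex is the number of columns that have it as an endpoint. We put $\kappa=k+1$ and write $O^*(f)$ for $f\cdot(\kappa\log m)^{O(1)}$.

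We use a word RAM on which field operations and weight comparisons take constant time. The bound $m$ is known, the matrix is initially empty, and the number of updates is polynomial in $m$. Weights are distinct, and the update sequence is independent of our random bits.

For a set $S$ of columns, $\MWB(S)$ is its minimum-weight basis. It consists of the columns of $S$ that are not spanned by lighter columns of $S$. A \emph{dependency} on $S$ is a nonzero $x\in\F^S$ with $\sum_e x_ea_e=0$. We use three standard facts.
\begin{enumerate}
\item[(F1)] $e\notin\MWB(S)$ iff $e$ is the heaviest column in the support of some dependency on $S$.
\item[(F2)] If $\MWB(S)\subseteq S'\subseteq S$, then $\MWB(S')=\MWB(S)$.
\item[(F3)] $\MWB(S+z)=\MWB(\MWB(S)+z)$.
\end{enumerate}

\begin{Lem}\label{Lem:Tree}
Let $T$ be a tree of links with vertex set $U$.
\begin{enumerate}
\item The vectors $\bar a_e$, $e\in T$, are a basis of a hyperplane of $\F^U$ that contains no unit vector.
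\item If $T$ is a path with at least one link, then up to scaling there is exactly one nontrivial combination of its columns that vanishes at all interior vertices. It has no zero coefficient, and its endpoints are the two ends of the path.
\end{enumerate}
\end{Lem}
\begin{proof}
The support of a nontrivial combination is a forest with at least two leaves, and the combination is nonzero at each leaf. Since $T$ has $|U|-1$ links, the first part follows. On a path, each interior vertex determines the next coefficient as a nonzero multiple of the previous one.
\end{proof}
We call the combination in the second part the \emph{path vector}.

\section{Fully-Dynamic Minimum-Weight Basis Structure}\label{sec:Structure}
In this section we derive Theorem~\ref{Thm:Main} from two results, proved in Sections~\ref{sec:Independent} and~\ref{sec:Witness}. Both concern $k$-bordered matrices of maximum degree at most $3$.

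\begin{theorem}\label{Thm:Independent}
There is a deterministic structure that maintains an independent set $B$ of columns and supports span queries as in Theorem~\ref{Thm:Main} and the following operations, each in $O^*(1)$ worst-case time. The operation \texttt{remove}$(e)$ removes $e$ from $B$. The operation \texttt{offer}$(z)$ replaces $B$ by $\MWB(B+z)$ and returns the column of $B+z$ that is left out, if any.
\end{theorem}

\begin{theorem}\label{Thm:Witness}
Let $E$ be the current set of columns, let the structure of Theorem~\ref{Thm:Independent} hold $B=\MWB(E)$, and let $Z\subseteq E-B$. In $O^*(|Z|+1)$ expected time we can build a \emph{certificate} for $Z$, which defines a set $W(z)\subseteq E$ for each $z\in Z$, such that
\begin{enumerate}
\item $z$ is spanned by the columns of $W(z)$ that are lighter than $z$, and
\item for any column $e$ fixed before the construction, the set $\{z\in Z: e\in W(z)\}$ can be listed in $O^*(1)$ expected time at any later point up to the deletion of $e$.
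\end{enumerate}
Any $O(\log m)$ certificates can be kept at the same time, and they are unaffected by changes to $B$.
\end{theorem}

\subsection{Reduction to degree at most $3$}
Give each column a private copy of each of its endpoints. Join the copies of a vertex in a path by \emph{glue} columns with entries $1$ and $-1$, and make these lighter than all original columns. The glue columns are independent, and working modulo their span identifies the copies of each vertex. So the minimum-weight basis of the new matrix consists of the glue columns and the minimum-weight basis of the old matrix.

An insertion appends copies to the ends of at most two paths. A deletion cuts at most two copies out of their paths and glues their neighbors together. Either takes $O(1)$ updates, during which degrees stay at most $3$. The new matrix has at most $3m$ columns, and we use $m$ for this bound from now on. A span query may use any copy of a vertex; if the query has an endpoint without copies, the answer is no.

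\subsection{Updates}
Let $L=\lceil\log_2m\rceil$. We keep $B$ in the structure of Theorem~\ref{Thm:Independent}, together with certificates $\mathcal C_0,\ldots,\mathcal C_L$, some of which may be absent. Each certificate has a list of the columns \emph{registered} in it. At the start we draw $\tau$ uniformly from $\{0,\ldots,2^L-1\}$. We maintain the following.

\begin{Inv}\label{Inv:Main}
$B=\MWB(E)$. Every $z\in E-B$ is registered in exactly one certificate, and no column of its set $W(z)$ in that certificate has been deleted.
\end{Inv}

Update number $t$ has three phases.

\paragraph{Phase 1:}
If the update inserts $e$, let $Z_t=\{e\}$. Suppose it deletes $e$. If $e$ is registered, unregister it. In each certificate, list the columns $z$ with $e\in W(z)$, and unregister those that are still registered there. Let $Z_t$ be the set of these columns. If $e\in B$, call \texttt{remove}$(e)$.

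\paragraph{Phase 2:}
Call \texttt{offer}$(z)$ for every $z\in Z_t$, and let $Z_t'$ be the set of returned columns. Report the net change to $B$.

\paragraph{Phase 3:}
Let $i(t)$ be the largest $i\le L$ such that $2^i$ divides $t+\tau$. Let $Z$ consist of $Z_t'$ and all columns registered in $\mathcal C_0,\ldots,\mathcal C_{i(t)}$. Discard these certificates, build a new $\mathcal C_{i(t)}$ for $Z$ with fresh random bits, and register the columns of $Z$ in it.

\subsection{Correctness}
Assume Invariant~\ref{Inv:Main} before the update, and let $E$ be the column set after it. At the end of Phase 1, every column of $E-(B\cup Z_t)$ is still registered, so it is spanned by lighter columns of $E$. Hence $\MWB(E)\subseteq B\cup Z_t$. By (F3) and (F2), Phase 2 leaves $B=\MWB(E)$. The unregistered columns of $E-B$ are now exactly those of $Z_t'$, and Phase 3 registers them. So the invariant holds again, for every outcome of the random choices.

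\subsection{Performance}
\begin{Lem}\label{Lem:Expected}
Every update takes $O^*(1)$ expected time.
\end{Lem}
\begin{proof}
Condition on $\tau$. This fixes the times at which the certificates present in update $t$ were built. The column deleted in update $t$ does not depend on our random bits. So by Theorem~\ref{Thm:Witness}, Phase 1 takes $O^*(1)$ expected time, and $\E[|Z_t|\mid\tau]=O^*(1)$. Phase 2 takes $O^*(|Z_t|)$ time, and $|Z_t'|\le|Z_t|$.

Suppose $i(t)=i<L$. If $t>2^i$, then $i(t-2^i)>i$, so $\mathcal C_0,\ldots,\mathcal C_i$ were all absent after update $t-2^i$. In any case, every certificate that update $t$ discards or builds is for a subset of the union of the $Z_{t'}'$ with $t-2^i<t'\le t$. This union has expected size $O^*(2^i)$ given $\tau$. If $i=L$, the bound $|Z|\le m\le 2^L$ serves instead. So Phase 3 takes $O^*(2^{i(t)})$ expected time given $\tau$. Finally, $\Pr[i(t)=i]\le2^{-i}$ for each of the $L+1$ values of $i$.
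\end{proof}

\paragraph{Proving Theorem~\ref{Thm:Main}:}
We pass from expected time to high probability by the method of Bernstein, Forster and Henzinger~\cite{BFH}. Let $\alpha$ be the bound in Lemma~\ref{Lem:Expected}. Run $\lceil d\log_2m\rceil$ independent copies of the structure, each with a queue of unprocessed updates, and give each copy $Q$ steps per update. Take the output, and answer queries, from a copy whose queue is empty. If there is none, run one copy until its queue is empty.

Suppose a copy has been behind after each of the last $j\ge1$ updates and not after the one before. Then those $j$ updates need more than $jQ$ steps. So for some power of two $j'<2j$, the last $j'$ updates need more than $j'Q/2$ steps. By Markov's inequality this has probability at most $2\alpha/Q$ for each of the $O(\log m)$ possible values of $j'$. For a suitable $Q=O(\alpha\log m)$ the sum is at most $1/2$. These events are independent for different copies, so all copies are behind with probability at most $m^{-d}$. This proves Theorem~\ref{Thm:Main}.

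\section{Maintaining an Independent Set}\label{sec:Independent}
We now prove Theorem~\ref{Thm:Independent}.

\subsection{The forest}
We keep a partition $B=F\cup A\cup D$. The set $F$ is a spanning forest of the links in $B$, where isolated vertices count as trees. Every other column of $B$ then has all its endpoints in a single tree. For each tree $T$, if some column $e\in B-F$ has its endpoints in $T$ and $\bar a_e$ outside the hyperplane of Lemma~\ref{Lem:Tree}, we choose one such column as the \emph{anchor} of $T$. The set $A$ consists of the anchors, and $D$ is the rest.

By Lemma~\ref{Lem:Tree}, the vectors $\bar a_e$ with $e\in F\cup A$ are a basis for the span of all $\bar a_e$ with $e\in B$. As $B$ is independent and there are only $k$ other rows, $|D|\le k$.

We store $F$ in a top tree~\cite{AHLT}. A path cluster holds its path vector and its heaviest link. When two paths are joined, one combination of their vectors cancels the entry at the common vertex, which takes $O(\kappa)$ time. We mark one endpoint of each anchor, so the anchor of a tree is found by searching for a marked vertex. All these operations take $O^*(1)$ time.

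To add a column $e$ that keeps $B$ independent, or to remove a column $e$, consider the $O(\kappa)$ trees containing an endpoint of $D+e$. Move their anchors and all of $D$ to a list. Add $e$ to the list, or remove it from the list or from $F$. Then scan the list twice. In the first scan, move to $F$ every link that joins two different trees. In the second, a column becomes the anchor of its tree if the tree has none and the column qualifies; otherwise it goes to $D$.

A column with one endpoint always qualifies. A link qualifies iff its restriction to the vertices is not proportional to that of the path vector between its endpoints. The list contained every column of $B-F$ that touches these trees, so this restores the partition. It takes $O^*(1)$ time.

\subsection{Kernels}
Let $Z$ be a set of columns disjoint from $B$. A tree of $F$ is \emph{touched} if it contains an endpoint of $Z\cup D$. Let $A_Z$ be the set of anchors of touched trees. The \emph{terminals} are the endpoints of $Z\cup D\cup A_Z$. In each touched tree, take the smallest subtree containing its terminals, and cut it at terminals and branch vertices into paths called \emph{segments}.

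We treat a segment as a link whose vector is the path vector and whose weight is that of its heaviest link. The segments form a forest $F_Z$ of maximum degree at most $3$ on the terminals and branch vertices. The \emph{kernel} of $Z$ is the matrix with columns $Z\cup D\cup A_Z\cup F_Z$.

The kernel has $O(|Z|+\kappa)$ columns and can be computed in $O^*(|Z|+1)$ time, as in~\cite{HLT}. Indeed, root each touched tree at a terminal and sort its terminals in the order of an Euler tour~\cite{HK}. The branch vertices are among the nearest common ancestors of consecutive terminals, and the top tree provides these and the path vectors.

\begin{Lem}\label{Lem:Kernel}
The dependencies on $B\cup Z$ are exactly those obtained from dependencies on the kernel by expanding each segment into its links.
\end{Lem}
\begin{proof}
Expanding a dependency on the kernel clearly gives a dependency. Conversely, let $x$ be a dependency on $B\cup Z$. The only columns with an endpoint in an untouched tree are its links and its anchor. Their restrictions to the vertices are independent, so $x$ vanishes on them.

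In a touched tree, a nonterminal vertex is an endpoint only of links of $F$. If $x$ were nonzero on a link outside the segments, choose one farthest from the terminals' subtree. At its far endpoint it would be the only nonzero term, which is impossible. So $x$ vanishes on these links. By Lemma~\ref{Lem:Tree}, on each segment $x$ is a multiple of the coefficients of the path vector.
\end{proof}

For \texttt{offer}$(z)$, run Gaussian elimination on the kernel of $\{z\}$, which has $O(\kappa)$ rows and columns. If there is no dependency, add $z$. Otherwise the dependency is unique up to scaling. By Lemmas~\ref{Lem:Tree} and~\ref{Lem:Kernel}, it identifies the heaviest column $f$ in the support of the dependency on $B+z$. Return $f$, and if $f\ne z$, remove $f$ and add $z$. A span query is the same test without the changes. This proves Theorem~\ref{Thm:Independent}.

\paragraph{Tags:}
The next section needs one more feature. Each column has $O(\log m)$ \emph{tag} fields. For links of $F$ the tags live in the top tree, where a field is assigned along a whole path by the usual lazy propagation~\cite{AHLT}. They are written when a link enters $F$ and read out when it leaves. So in $O^*(1)$ time we can read a tag of any column, or set a tag on all links of a segment.

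\section{Constructing Witnesses}\label{sec:Witness}
We now prove Theorem~\ref{Thm:Witness}. The certificate is a directed acyclic graph whose sources are the columns of the kernel of $Z$, and which has a node $\hat z$ for every $z\in Z$. A column \emph{reaches} a node if it is a source, or lies on a segment that is a source, from which the node is reachable. We let $W(z)$ be the set of columns that reach $\hat z$.

Each certificate owns one tag field. We use it to point from every column to its source, together with the time of construction so that old tags can be ignored. To list the $z$ with $e\in W(z)$, we read the tag of $e$ and search the graph from that source. The \emph{influence} of a source is the number of arcs reachable from it. It bounds the time for this search.

We may use columns of $B$ without regard to their weight, for the following reason.

\begin{Lem}\label{Lem:Lighter}
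Suppose $a_z$ is a combination of columns each of which is in $B$ or lighter than $z$. Then all columns with a nonzero coefficient are lighter than $z$.
\end{Lem}
\begin{proof}
The combination gives a dependency with $z$ in its support. By (F1), the heaviest column in the support is not in $B$, so it is $z$.
\end{proof}

Set
\[
  \beta=2k+4,\qquad d_0=(16\beta)^4,\qquad d_{i+1}=d_i^{5/4},\qquad b=2d_0 .
\]
Let $p_i$ be the power of two in $[d_i^{-1/2},2d_i^{-1/2})$, and let $h$ be the least positive integer with $d_h\ge100m$. Then $h=O(\log\log m)$. Since $(5/4)^5>3$, we also have $3^h=O(\log^5m)$.

The construction runs in \emph{rounds}. Let $Y\subseteq Z$ be the set of columns for which $\hat z$ has not yet been created. If $|Y|<4h\beta$, create one node with arcs from all sources and arcs to new nodes $\hat z$ for all $z\in Y$, and stop. Each such $z$ is spanned by lighter columns of $B$, and by Lemma~\ref{Lem:Kernel} these reach $\hat z$. Otherwise run a round, which consists of a contraction followed by $h$ stages.

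\subsection{Contracting blocks}
The \emph{load} of a vertex of $F_Z$ is the number of columns of $Y$ that have it as an endpoint, which is at most $3$. A tree of $F_Z$ with total load less than $b$ is a \emph{small block}.

Every other tree is divided into subtrees of load between $b$ and $4b$, called \emph{large blocks}, in the manner of Frederickson~\cite{Fre}. Working upwards from the leaves, cut off the part hanging from a vertex as soon as its load reaches $b$; that load is at most $3b$. Join what is left at the top to an adjacent part. There are at most $2|Y|/b=|Y|/d_0$ large blocks.

Choose a root in every block. Using the segments of a block, any vector's entries in the block can be moved to the root. One traversal of the block computes the result for the unit vector of each of its vertices. For each $z\in Y$, do this in the at most two blocks that contain its endpoints.

In a small block we can clear the root entry as well. If the tree has an anchor, move the entries of the anchor to the root too. The resulting root entry is nonzero by the definition of an anchor, so we can subtract a multiple. Suppose the tree has no anchor. Since $B$ spans $z$, the restriction of $a_z$ to the tree lies in the hyperplane of Lemma~\ref{Lem:Tree}. The root entry is then already zero.

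Call the resulting vector $c_z$. It has at most two endpoints, and they are roots of large blocks. These roots are the initial \emph{current vertices}. Create a node for each block, with arcs from its segments and, for a small block, from its anchor if there is one. Create a \emph{current node} for each $z\in Y$, with arcs from the source $z$ and from the blocks containing its endpoints. All columns of $Y$ start out \emph{active}.

\subsection{A stage}
Later current vertices are copies of vertices of $F_Z$. Let $\sigma$ be the linear map that sends every copy to its original and fixes the designated rows. The following holds after the contraction and is preserved by each stage.

\begin{Inv}\label{Inv:Vector}
For every active $z$, the vector $c_z$ has at most two endpoints, all of them current vertices. Moreover, $\sigma(c_z)-a_z$ is a combination of columns that reach the current node of $z$ and are in $B$ or lighter than $z$.
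\end{Inv}

In the description of stage $i=0,\ldots,h-1$, the endpoints of $z$ are those of $c_z$.

\paragraph{Step 1 (batching):}
Divide the active columns into classes according to their set of endpoints. Divide each class into \emph{batches} of exactly $\beta$ columns and a remainder of fewer than $\beta$. Columns in batches become inactive.

The vectors of a batch lie in a space of dimension at most $k+2=\beta/2$. So for at least half of its members $z$, the vector $c_z$ is spanned by the vectors of lighter members. We find them by Gaussian elimination. Create a node for the batch, with arcs from the current nodes of its members and arcs to a new node $\hat z$ for each such $z$. Applying $\sigma$, Invariant~\ref{Inv:Vector} and Lemma~\ref{Lem:Lighter} shows that $z$ is spanned by lighter columns that reach $\hat z$.

\paragraph{Step 2 (separating parallel columns):}
Active columns with fewer than two endpoints are \emph{abandoned}, meaning that they become inactive for this round. Number the remaining columns in each class $1,2,\ldots$, and rename the endpoints $u,v$ of column number $j$ to copies $(u,j),(v,j)$. This does not change $\sigma(c_z)$. The active columns now form a simple graph, and the number of current vertices has grown by a factor less than $\beta$.

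\paragraph{Step 3 (sliding):}
Sample every current vertex independently with probability $p_i$. For an active $z$ and an endpoint $v$ of $z$, consider the active columns at $v$ that are lighter than $z$ and whose other endpoint is sampled. The heaviest of them is the \emph{guide} of $z$ at $v$. All guides are determined first, and a column that lacks a guide at one of its endpoints is then abandoned.

Let $z$ have endpoints $v,v'$ and guides $g,g'$. Using the vectors from before this step, replace $c_z$ by $c_z-\lambda c_g-\lambda'c_{g'}$, where $\lambda$ and $\lambda'$ cancel the entries at $v$ and $v'$. The graph is simple, so $c_g$ is zero at $v'$ and $c_{g'}$ is zero at $v$. Hence the endpoints of the new vector are among the other endpoints of $g$ and $g'$. Give $z$ a new current node with arcs from the old current nodes of $z$, $g$ and $g'$. The sampled vertices become the current vertices. Guides are lighter than $z$, so Invariant~\ref{Inv:Vector} is preserved.

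Columns still active after the last stage are abandoned.

\subsection{Performance}
\begin{Lem}\label{Lem:Progress}
A round creates $\hat z$ for at least $|Y|/3$ columns in expectation.
\end{Lem}
\begin{proof}
Let $N_i$ be the number of current vertices after $i$ stages. We claim that $\E N_i\le|Y|/d_i$. This holds for $i=0$. Since $d_i^{1/4}\ge16\beta$,
\[
  \E N_{i+1}\le\beta p_i\,\E N_i\le2\beta|Y|d_i^{-3/2}\le|Y|/d_{i+1}.
\]

In stage $i$, Step 2 abandons at most $\beta(N_i+1)$ columns. In Step 3, the columns at a vertex $v$ have distinct other endpoints. So the $j$th lightest has no guide at $v$ with probability $(1-p_i)^{j-1}$, and these probabilities sum to at most $1/p_i\le d_i^{1/2}$. Stage $i$ therefore abandons at most $\beta+2\beta|Y|d_i^{-1/2}$ columns in expectation. As $d_{i+1}\ge64d_i$, the sum over all stages is at most $h\beta+|Y|/100$.

A column can be active after the last stage only if $N_h\ge1$, which has probability at most $|Y|/d_h\le1/100$. In total, at most $h\beta+|Y|/50\le|Y|/3$ columns are abandoned in expectation. All others enter a batch, and at least half of each batch receives its node.
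\end{proof}

\begin{Lem}\label{Lem:Influence}
Whatever happened in earlier rounds, a round adds $O(\beta b\,3^h)$ in expectation to the influence of any fixed source.
\end{Lem}
\begin{proof}
After the contraction, a source reaches at most one block node and at most $4b$ current nodes.

Fix the state before Step 3 of stage $i$, an active column $g$, and an endpoint $v$ of $g$. Consider the $j$th column at $v$ after $g$ in order of increasing weight. It has $g$ as its guide at $v$ iff the other endpoint of $g$ is sampled and the other endpoints of the $j-1$ columns in between are not. So the expected number of columns guided by $g$ at $v$ is at most
\[
  \sum_{j\ge1}p_i(1-p_i)^{j-1}=1 .
\]
Counting both endpoints and $g$ itself, the current node of $g$ gets at most $3$ outgoing arcs in expectation.

The set of current nodes that the source reaches is determined before the sampling. By induction, it has expected size at most $4b\cdot3^i$ after $i$ stages. A current node that enters a batch has a single outgoing arc, and the batch node has at most $\beta$. Summing over the stages proves the lemma.
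\end{proof}

By Lemma~\ref{Lem:Progress}, round $j+1$ is run with probability at most $(2/3)^jm$. So the expected number of rounds is $O(\log m)$. Each round takes $O^*(|Z|+1)$ time for traversals, sorting and elimination in batches. The final node adds at most $4h\beta$ to any influence. By Lemma~\ref{Lem:Influence}, every source has expected influence $O(\kappa^5\log^6m)$. The source of a column is determined by the kernel, before any sampling. This proves Theorem~\ref{Thm:Witness}.

\section{A Tight Lower Bound for General Matroids}\label{sec:Lower}
In this section we prove Theorem~\ref{Thm:Lower}. We give a distribution over instances on which every deterministic algorithm within the stated budget is correct with probability $2^{-\Omega(\sqrt r)}$. The theorem then follows by averaging over the random bits. After each deletion the algorithm reports the element that enters the basis, if any. We stop it when it exceeds its budget or reports more than one element.

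\subsection{The instance}
Let $s$ be a large integer. The ground set consists of a \emph{pool} $P$ of $20s^2$ elements and a set $N=[s]\times[2s]$. The weights are fixed and known, and all of $P$ is lighter than all of $N$.

For $t=1,\ldots,s$ in turn, choose two sets independently. The set $K_t\subseteq P$ of \emph{keys} is uniform among the $s$-subsets disjoint from $K_1,\ldots,K_{t-1}$. The set $X_t\subseteq N$ is uniform among the sets that have one element in each row $\{i\}\times[2s]$ and are disjoint from $X_1,\ldots,X_{t-1}$. There are at least $s^s$ choices for $X_t$.

Let $C_t=K_t\cup X_t$ and $R=12s^2$. Take the transversal matroid with $R$ slots that accept every element and, for each $t$, one slot that accepts the elements of $C_t$. As the $C_t$ are disjoint,
\[
  \rk(Q)=\min\bigl\{\,|Q|,\ R+|\{t: Q\cap C_t\ne\emptyset\}|\,\bigr\}.
\]
The matroid has rank $r=12s^2+s$ and $22s^2$ elements.

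The deletions come in $s$ \emph{epochs}, and the preprocessing counts as epoch $0$. Epoch $t$ deletes the keys in $K_t$ and then the elements of $X_t$ in order of increasing weight. This makes $2s^2$ deletions in total.

At least $19s^2\ge R+s$ pool elements always survive. So an element of $N$ is in the minimum-weight basis iff it is the lightest surviving element of some $X_t$ whose keys have all been deleted. A correct algorithm must therefore report each element of $X_t$ during epoch $t$, just before that element is deleted.

Let $M=s^2/1000$. For a small enough constant $c$, the algorithm creates at most $e^{s/64}$ sets altogether and makes at most $sM$ operations after the preprocessing. So some epoch $t\ge1$ has at most $M$ operations.

\subsection{Hiding the later epochs}
In the \emph{ideal run}, a query $Q$ in epoch $t$ receives the answer
\[
  \min\bigl\{\,|Q|,\ R+(s-t)+|\{j\le t: Q\cap C_j\ne\emptyset\}|\,\bigr\}.
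\]
Before epoch $t$, the ideal run depends only on the sets $K_j$ and $X_j$ with $j<t$. Call epoch $t\ge1$ \emph{good} if every set that was created before it in the ideal run, and has at least $6s^2$ pool elements, contains at least $s/8$ keys of $K_t$.

\begin{Lem}\label{Lem:Good}
With probability at least $1-se^{-s/64}$ all epochs are good, and then the ideal run equals the real run.
\end{Lem}
\begin{proof}
A set with $6s^2$ pool elements contains at least $5s^2$ that are not keys of earlier epochs. This is at least a quarter of the elements from which $K_t$ is drawn. By Hoeffding's inequality for sampling without replacement, it contains fewer than $s/8$ keys of $K_t$ with probability at most $e^{-s/32}$. A union bound over sets and epochs gives the first claim.

Suppose all epochs are good, and let $Q$ be queried in epoch $t$ of the ideal run. If $|Q|\le R$, both answers are $|Q|$. Otherwise $Q$ has more than $10s^2$ pool elements. It then meets $K_j$ for every $j>t$, and again the answers agree.
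\end{proof}

\subsection{The cost of one epoch}
\begin{Lem}\label{Lem:Epoch}
Fix $K_1,\ldots,K_t$ and $X_1,\ldots,X_{t-1}$ such that epoch $t$ is good. With probability at least $1-(s+1)\,0.35^s$ over $X_t$, in epoch $t$ of the ideal run the algorithm makes more than $M$ operations or fails to report the elements of $X_t$ as required.
\end{Lem}
\begin{proof}
Call a value $X$ of $X_t$ \emph{cheap} if neither happens. We bound the number of cheap values by encoding them.

Call a query $Q$ in epoch $t$ \emph{informative} if $|Q|>R$ and $Q\cap K_t=\emptyset$. The answer to any other query does not depend on $X$. The answer to an informative query depends only on whether $Q$ meets $X$.

Every set $Q$ was obtained by a chain of operations in epoch $t$, possibly empty, from a set that existed before the epoch. We call the latter the \emph{origin} of $Q$. If $Q$ is informative, the chain has length at least $s/8$. Indeed, either the origin has fewer than $6s^2$ pool elements while $Q$ has more than $10s^2$, or the origin has at least $s/8$ keys of $K_t$ while $Q$ has none. Chains from different origins share no operation. So for cheap $X$, the informative queries have at most $8M/s\le s/2$ origins.

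List the elements of $N$ that are added to a set, removed from a set, or reported during the epoch, in order of first appearance. For large $s$ the list has length at most $M+2s\le s^2/500$, and it contains all of $X$. For every origin of an informative query that meets $X$, take the element of $X$ in that origin which comes last in the list. Let $H$ be the set of these elements, so $|H|\le s/2$. Let $I$ be the set of positions in the list of the elements of $X-H$.

The pair $(H,I)$ determines $X$, because it lets us simulate the epoch. Suppose the simulation has produced the initial part $U$ of the list. From $H$ and $I$ we know $X\cap U$. An informative query $Q$ agrees with its origin $Q_0$ on $N-U$. So $Q$ meets $X$ iff $Q$ meets $X\cap U$ or $Q_0-U$ meets $X$. By the choice of $H$, the latter holds iff $Q_0-U$ meets $H$. Thus we can answer every query. We also know every deletion, since it is either a key or the element just reported. At the end $X\subseteq U$, so we know $X$.

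Put $\delta=1/1000$, so that the list has length at most $\delta|N|$. For $j\le s/2$, the number of pairs with $|H|=j$ is at most
\[
  \frac{|N|^j}{j!}\cdot\frac{(\delta|N|)^{s-j}}{(s-j)!}
  \le\frac{2^s}{s!}\,(2s^2)^s\,\delta^{s/2}
  \le\bigl(4e\sqrt\delta\,s\bigr)^s\le(0.35\,s)^s .
\]
So at most $(s+1)(0.35\,s)^s$ of the at least $s^s$ equally likely values are cheap.
\end{proof}

If the algorithm is correct within its budget, then some epoch is not good, or the two runs agree and $X_t$ is cheap for some good epoch $t$. By Lemmas~\ref{Lem:Good} and~\ref{Lem:Epoch}, this has probability at most $se^{-s/64}+s(s+1)\,0.35^s=2^{-\Omega(\sqrt r)}$. This proves Theorem~\ref{Thm:Lower}.

\section{Three Nonzeros per Column}\label{sec:Three}
We prove Theorem~\ref{Thm:Three} by the standard simulation of a linear circuit. In the OuMv problem, a Boolean $n\times n$ matrix $A$ is preprocessed. Then $n$ pairs of Boolean vectors $u,v$ arrive one at a time, and the Boolean product $u^\top Av$ must be given before the next pair arrives. Under the OMv conjecture, no randomized algorithm does this with polynomial preprocessing and $O(n^{3-\epsilon})$ further time, for any $\epsilon>0$~\cite{HKNS}.

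Obtain $A'$ from $A$ by keeping each nonzero entry with probability $1/2$. If the Boolean product is $0$, then $u^\top A'v=0$ over $\F$. Otherwise $u^\top A'v\ne0$ with probability at least $1/2$, since one of the coins changes the value by $1$. So it suffices to test whether $u^\top A'v=0$ for $O(\log n)$ independent choices of $A'$.

Use a row for each variable and a column for each of the following $O(n^2)$ equations, where $1\le i,j\le n$:
\[
  x_j=v_jw,\qquad y_{i,0}=0,\qquad y_{i,j}=y_{i,j-1}+A'_{ij}x_j,\qquad z_0=0,\qquad z_i=z_{i-1}+u_iy_{i,n}.
\]
Each column has at most three nonzeros. The solutions form a line parametrized by $w$, on which $z_n=(u^\top A'v)w$. Hence inserting the column for $z_n=0$ raises the rank iff $u^\top A'v\ne0$.

A new pair $u,v$ changes only $O(n)$ columns. With $m=O(n^2)$, update time $O(m^{1/2-\epsilon})$ would solve OuMv in $\tilde O(n^{3-2\epsilon})$ time. This proves Theorem~\ref{Thm:Three}.

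\section{Concluding Remarks}\label{sec:Concl}
Polylogarithmic worst-case update time extends from graphs to all matrices with two nonzeros per column and a few unrestricted rows. It does not extend to matroids given by a dynamic rank oracle, where the square-root bound is tight. Under the OMv conjecture it does not extend to three nonzeros per column either.

Two questions remain. The first is the deterministic one, which is open already for connectivity. Our construction does not help directly, because an adversary who knows the sampled vertices can delete a guide that serves about $1/p_i$ columns at once. The second is whether polylogarithmic update time is possible for subsets of a fixed, preprocessed matroid from any proper minor-closed class of binary matroids.

\end{document}
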